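\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathbf C}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\mult}{\mathsf{mult}}
\newcommand{\gaussex}{\mathsf{GaussEx}}
\newcommand{\rrel}{\mathsf{RRel}}
\newcommand{\coset}{\mathsf{Coset}}
\newcommand{\stoch}{\mathsf{Stoch}}
\newcommand{\nm}[1]{\lceil #1\rceil}

\title{Open Stochastic Systems Compose Precisely over Groups}
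\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stein and Samuelson proved that Willems' interconnection of open stochastic systems agrees with categorical composition for finite-dimensional linear Gaussian systems. We determine how far this theorem extends. It holds for arbitrary noise on arbitrary Polish groups, with closed subgroups as fibres, and up to null events for all analytic fibres. Conversely, in any category of open systems on standard Borel spaces in which composition is interconnection and identities assert equality, the objects are groups and the events are described by cosets. On Polish groups the fibres are necessarily closed. General nonlinear systems therefore form no such category. For them we prove the theorem, after completion of $\sigma$-algebras, inside a larger category of random relations.
\end{abstract}

\maketitle

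\section{Introduction}

An open stochastic system in the sense of Willems \cite{Wil13} is a probability space whose events may be too coarse to determine the outcome. Given a system relating $X$ to $Y$ and another relating $Y$ to $Z$, there are two ways to put them in series.
\begin{enumerate}
\item \textbf{Interconnection and elimination.} Regard both as systems on $X\times Y\times Z$, declare their events independent, and keep those events which do not mention $Y$.
\item \textbf{Categorical composition.} Present both as morphisms of a category, and compose them there.
\end{enumerate}
The main theorem of Stein and Samuelson \cite[Theorem~5.6]{SS25} says that these agree for the category $\gaussex$ of total linear relations between the spaces $\R^n$ with Gaussian noise. Each morphism $f:X\to Y$ has a \emph{name} $\nm f$, a stochastic system on $X\times Y$, and for composable $f,g$:
\begin{enumerate}
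\item[(I1)] the names, regarded as systems on $X\times Y\times Z$, are complementary;
\item[(I2)] their interconnection is the name of $f;\cpy_Y;(\id\otimes g)$;
\item[(I3)] eliminating $Y$ from it gives the name of $f;g$.
\end{enumerate}
Nonlinear systems are left as future work in \cite[Section~6.2]{SS25}. Our objective is to find the full range of this theorem.

\paragraph{\bf Nonlinear Systems}
Two examples show what is at stake.

\begin{exa}[Uncertain resistor]\label{ex:resistor}
We drive a unit current through a resistor of random resistance $\rho$. The model has three parts, and the events of each are generated by the displayed expression:
\begin{align*}
\Sigma_1&:1\to\R, & I&\sim\delta_1,\\
\Sigma_2&:\R\to\R^2, & (J-I,\rho)&\sim\delta_0\otimes\N(\rho_0,\sigma^2),\\
\Sigma_3&:\R^2\to\R, & V-\rho J&\sim\delta_0.
\end{align*}
Write $;$ for interconnection followed by elimination. In $(\Sigma_1;\Sigma_2);\Sigma_3$ all Borel sets are events, and $V\sim\N(\rho_0,\sigma^2)$. An event of $\Sigma_2;\Sigma_3$, however, must contain or miss each of the lines $V=b(I+a)+c$, so it is empty or the whole plane. Hence $\Sigma_1;(\Sigma_2;\Sigma_3)$ has only trivial events. The operation $;$ is not associative.
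\end{exa}

\begin{exa}[Unknown heading]
Let $w\in SO(3)$ be the attitude of a rigid body and $v$ the vertical unit vector. A gravity sensor provides a distribution for $w^{-1}v\in S^2$ and says nothing about the heading. The events are the Borel unions of cosets $SO(2)w$. A noisy turn $w\mapsto w\xi$ takes cosets to cosets, and yields another system of the same kind. Although the group is not abelian and the subgroup is not normal, (I1)--(I3) hold here.
\end{exa}

We will show that the second example is typical of all systems that compose.

\subsection{Contribution}

All outcome spaces are standard Borel. We prove the following.

\begin{enumerate}
\item \emph{The interconnection theorem over groups} (Theorem~\ref{thm:groups}). We extend $\gaussex$ to a Markov category $\coset$ of total group relations with arbitrary noise. Statements (I1)--(I3) hold whenever the two names are countably generated. On Polish groups this means that the fibres are closed. For all other morphisms the interconnection needs only to be enlarged by null events.

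\item \emph{The converse} (Theorem~\ref{thm:converse}). Consider any category of open systems in which (I3) holds and identities assert that output equals input. We assume no algebraic or monoidal structure. Then every object is a group, and every name is a directed union of systems of cosets. If the names are countably generated, which is automatic on Polish groups, they all come from $\coset$ and compose as they do there. Theorem~\ref{thm:null} gives a converse for locally compact groups that is insensitive to null events.

\item \emph{General nonlinear systems} (Theorem~\ref{thm:nonlinear}). Every countably generated open system defines a morphism in a category $\rrel$ of random relations. There (I1)--(I3) hold for any two such systems, after completing the $\sigma$-algebras. The composite may carry more information than its name, and the converse shows that this cannot be avoided.
\end{enumerate}

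As a consequence, we identify the largest extension of $\gaussex$ on the spaces $\R^n$ in which composition is interconnection, and show that no proper such extension has conditionals (Corollary~\ref{cor:gauss}). We also show that the pushouts of Markov kernels asked for in \cite[Section~6.2]{SS25} need not exist (Proposition~\ref{prop:pushout}).

\subsection{Outline}

Section~\ref{sec:oss} sets up open systems and Willems' operations. Sections~\ref{sec:rrel} and~\ref{sec:coset} construct $\rrel$ and $\coset$. The main theorems are in Section~\ref{sec:interconnection}, and Section~\ref{sec:related} discusses earlier work. The three longer proofs are in the appendix.

\section{Open Stochastic Systems}\label{sec:oss}

\emph{Notation:} A \emph{space} is a nonempty standard Borel space. ``Almost surely'' means outside a Borel null set. Composition is written in diagrammatic order. A relation $R\subseteq X\times Y$ is \emph{total} if it projects onto $X$. For $S\subseteq Y\times Z$ we put
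\[ R\bowtie S=\{(x,y,z):(x,y)\in R,\ (y,z)\in S\}, \]
so that $R;S$ is the projection of $R\bowtie S$ to $X\times Z$.

An \emph{analytic} set is a Borel image of a Borel set. We use the following facts \cite[14.7, 14.11, 14.12, 18.1, 21.10]{Kec95}.
\begin{enumerate}
\item[(F1)] Disjoint analytic sets are separated by a Borel set. Thus an analytic set with analytic complement is Borel, and a function with Borel graph is Borel.
\item[(F2)] (Blackwell) If $r:W\to V$ is Borel, every Borel union $A$ of level sets of $r$ has the form $r^{-1}(U)$ with $U$ Borel. This follows by separating $r[A]$ from $r[W\setminus A]$.
\item[(F3)] Analytic sets are universally measurable. If $\mu$ is a probability measure on $\Omega$ and $S\subseteq\Omega\times Z$ is analytic with almost all sections nonempty, there is a Borel map $s$ with $(\omega,s(\omega))\in S$ almost surely.
\end{enumerate}

\begin{defi}
A \emph{system} on a space $W$ is a probability space $(W,\E,P)$ whose events are Borel sets. It is \emph{tame} if $\E$ is countably generated. An \emph{open system} $X\to Y$ is a system on $X\times Y$ all of whose nonempty events are total relations.
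\end{defi}

The last condition says that $X$ is an input: no possible event rules out a value of $x$. A system is tame exactly if $\E$ is generated by a Borel map $r$ into some space, which we call a \emph{residual}. It then expresses the equation $r(w)=\epsilon$ with $\epsilon\sim r_*P$. Its \emph{atoms} are the nonempty level sets of $r$. The \emph{completion} $\overline\Sigma$ of a system $\Sigma$ has as events the Borel sets which agree with an event of $\Sigma$ outside a null event of $\Sigma$.

\subsection{Interconnection and Elimination}

Two systems $\Sigma_i=(W,\E_i,P_i)$ are \emph{complementary} if every nonempty $E_1\in\E_1$ meets every nonempty $E_2\in\E_2$. This is equivalent to Willems' condition that, for nonempty events, $E_1\cap E_2$ determines $E_1$ and $E_2$. Indeed, $E_1\cap E_2=E_1'\cap E_2'$ makes $E_1\setminus E_1'$ disjoint from $E_2$; in the other direction, $E_1\cap E_2=\emptyset$ gives $E_1\cap W=E_1\cap(W\setminus E_2)$. The next lemma is classical \cite{Ban48}.

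\begin{lem}\label{lem:join}
For complementary systems there is a unique probability measure $P$ on $\sigma(\E_1\cup\E_2)$ with $P(E_1\cap E_2)=P_1(E_1)P_2(E_2)$. Every nonempty event in $\sigma(\E_1\cup\E_2)$ contains a nonempty set $E_1\cap E_2$.
\end{lem}
\begin{proof}
The map $A\mapsto\{w:(w,w)\in A\}$ is a $\sigma$-homomorphism from $\E_1\otimes\E_2$ onto $\sigma(\E_1\cup\E_2)$. A nonempty $A$ belongs to a product of countably generated sub-$\sigma$-algebras, so it contains a product $E_1\times E_2$ of their atoms. These atoms meet. Hence the map is an isomorphism, and we transport $P_1\otimes P_2$ along it.
\end{proof}

The resulting system is the \emph{interconnection} $\Sigma_1\wedge\Sigma_2$. To \emph{eliminate} $Y$ from a system $(X\times Y\times Z,\E,P)$ is to form the system on $X\times Z$ whose events are the sets $A$ with $\{(x,y,z):(x,z)\in A\}\in\E$, each having the probability of this cylinder. Such an $A$ is Borel, being a section of a Borel set.

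Let $\Sigma:X\to Y$ and $\Phi:Y\to Z$ be open systems. We \emph{weaken} them to systems on $X\times Y\times Z$ with events $E\times Z$ and $X\times F$. For nonempty $E$ and $F$, the intersection $E\bowtie F$ is a total relation from $X$ to $Y\times Z$. Together with Lemma~\ref{lem:join}, this proves:

\begin{lem}\label{lem:compl}
The weakened systems are complementary. Their interconnection is an open system $\Sigma\bowtie\Phi:X\to Y\times Z$, and eliminating $Y$ gives an open system $\Sigma;\Phi:X\to Z$. \qed
\end{lem}

\section{Random Relations}\label{sec:rrel}

Recall that a \emph{Markov category} \cite{Fri20} is a symmetric monoidal category with coherent commutative comonoids $(\cpy,\del)$ in which $f;\del=\del$ for all $f$. In a \emph{hypergraph category} \cite{FS19} this equation is not required, and the comonoids extend to special commutative Frobenius algebras, with multiplication $\mult$. Spaces and analytic relations form a hypergraph category under the cartesian product, with $\mult=\{((w,w),w)\}$. We add noise to it, following Dempster's idea of a random set \cite{Dem67}.

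\begin{defi}
A \emph{random relation} $X\to Y$ is a triple $(\Omega,\mu,R)$ consisting of a space, a Borel probability measure on it, and an analytic set $R\subseteq\Omega\times X\times Y$, with sections $R_\omega$. It is \emph{total} if $R_\omega$ is almost surely total. We call $(\Omega',\mu',R')$ a \emph{reparametrization} of it if $R'_{\omega}=R_{\pi(\omega)}$ almost surely, for some measure-preserving Borel map $\pi:\Omega'\to\Omega$.

The objects of $\rrel$ are spaces, and its morphisms are random relations modulo the equivalence generated by reparametrization. Composite and tensor are given on the product of the two probability spaces by $(\omega,\eta)\mapsto R_\omega;S_\eta$ and $(\omega,\eta)\mapsto R_\omega\times S_\eta$.
\end{defi}

Two things depend only on the morphism $f$ and not on the triple. One is the probability $\Pr(f\text{ meets }A)=\mu\{\omega:R_\omega\cap A\neq\emptyset\}$, for Borel $A$. The other is whether $R_\omega$ almost surely belongs to a given class of relations. For the latter, note that the image under $\pi$ of a conull Borel set is analytic and conull, so it contains a conull Borel set.

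\begin{prop}\label{prop:rrel}
$\rrel$ is a hypergraph category. Its total morphisms form a Markov category.
\end{prop}
\begin{proof}
Both operations preserve analyticity, and they respect the equivalence because products of measure-preserving maps preserve measure. Take identities and all structural morphisms to be the usual relations, with $\Omega$ a point. In each axiom, every arbitrary morphism occurs exactly once on either side. The axiom thus holds pointwise in the noise, after reordering the factors of the probability space. Total relations are closed under composite and tensor. If $f$ is total, then $f;\del$ is a reparametrization of $\del$ along $\Omega\to1$.
\end{proof}

\subsection{From Systems to Morphisms and Back}

A tame system $\Sigma=(X\times Y,\E,P)$ with residual $r:X\times Y\to V$ defines the morphism
\[ [\Sigma]=(V,\ r_*P,\ t\mapsto r^{-1}(t)). \]
The image of $r$ is analytic, and every Borel set disjoint from it is null. Hence $[\Sigma]$ is almost surely an atom of $\Sigma$, and it is total if $\Sigma$ is open. It does not depend on $r$. Indeed, pushing $r_*P$ forward along an almost sure section of $r$ gives a Borel measure $\mu$ extending $P$. The triple $(X\times Y,\mu,w\mapsto\text{the atom of }w)$ is then a reparametrization of the triple defined by any residual.

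Conversely, let $f:X\to Y$ be total. Its \emph{completed name} $D(f)$ is the system whose events are the Borel sets $A$ such that $f$ is almost surely contained in $A$ or disjoint from $A$, with probability $\Pr(f\text{ meets }A)$. These sets form a $\sigma$-algebra, and this is a probability measure on it because $f$ is almost surely nonempty.

\begin{lem}\label{lem:completion}
For a tame open system $\Sigma$ we have $D([\Sigma])=\overline\Sigma$.
\end{lem}
\begin{proof}
Events of $\overline\Sigma$ are clearly events of $D([\Sigma])$, with the same probability. If $A$ is an event of $D([\Sigma])$, then $r[A]\cap r[A^c]$ lies in a Borel null set $N$. The set $A\setminus r^{-1}(N)$ is a Borel union of atoms, so it is an event of $\Sigma$ by (F2).
\end{proof}

\section{Coset Maps}\label{sec:coset}

\subsection{Fibres}

A \emph{Borel group} is a space with Borel multiplication and inversion. We call it \emph{Polish} if its Borel structure comes from a Polish group topology. For an analytic subgroup $H$ of a Borel group $G$, put
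\[ \B_H=\{A\subseteq G\text{ Borel}:HA=A\}. \]
For a subspace of $\R^n$ these are Willems' Borel cylinders. We call $H$ \emph{tame} if $\B_H$ is countably generated. The following facts are standard (compare \cite{Mil77}); we include the short proofs.

\begin{lem}\label{lem:fibre}
\begin{enumerate}
\item Distinct right cosets of $H$ are separated by a set in $\B_H$. In particular $\B_H$ determines $H$, and for tame $H$ its atoms are the right cosets.
\item If $G$ is Polish, then $H$ is tame if and only if it is closed.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A_0$ and $C$ be distinct cosets. Given an analytic $A_n$ disjoint from $C$, choose a Borel set $B_n\supseteq A_n$ disjoint from $C$ by (F1), and put $A_{n+1}=HB_n$. Then $\bigcup A_n=\bigcup B_n$ lies in $\B_H$, contains $A_0$ and misses $C$.

(2) The cosets of a closed subgroup have a Borel selector \cite[12.17]{Kec95}, which generates $\B_H$ by (F2). Conversely, $H$ acts on its closure $\overline H$ with dense orbits. By the topological zero-one law \cite[8.46]{Kec95}, each set in $\B_H$ meets $\overline H$ in a meagre or a comeagre set. If $\B_H$ is countably generated, some coset is therefore comeagre in $\overline H$. By right translation all cosets in $\overline H$ are, so there is only one.
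\end{proof}

\subsection{The Category $\coset$}

Let $X,Y$ be Borel groups and $H\le X\times Y$ an analytic subgroup which is total as a relation. Every right coset of $H$ is then total, and has the form $H(1,b)$ with $b\in Y$.

\begin{defi}
For a Borel probability measure $\beta$ on $Y$, the \emph{coset map} with \emph{fibre} $H$ and noise $\beta$ is the morphism
\[ f=[H,\beta]=(Y,\ \beta,\ b\mapsto H(1,b)) \]
of $\rrel$. Its \emph{name} is the open system $\nm f=(X\times Y,\B_H,P)$, where
\[ P(A)=\Pr(f\text{ meets }A)=\beta\{b:(1,b)\in A\}. \]
\end{defi}

The morphism $f$ is almost surely a right coset of $H$, and a set is a right coset of at most one subgroup. So the fibre and the name depend only on $f$. If $H$ is the graph of a homomorphism $\phi$, then $f$ is the noisy map $x\mapsto\phi(x)\xi$ with $\xi\sim\beta$. The identity is $[\Delta,\delta_1]$, where $\Delta$ is the diagonal, and its name has residual $x^{-1}y$.

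\begin{prop}\label{prop:coset}
Borel groups and coset maps form a Markov category $\coset$. We have
\[ [H,\beta];[K,\gamma]=[H;K,\ (s_*\beta)*\gamma], \]
where $*$ is convolution and $s$ is any Borel map with $(b,s(b))\in K$ for $\beta$-almost all $b$.
\end{prop}
\begin{proof}
The relation $H;K$ is a total analytic subgroup, and $s$ exists by (F3). If $(b,k)\in K$, then $(y,zc^{-1})\in K$ is equivalent to $(yb^{-1},z(kc)^{-1})\in K$. Hence
\[ H(1,b)\,;\,K(1,c)=(H;K)(1,kc), \]
and we reparametrize along $(b,c)\mapsto s(b)c$. The tensor of two coset maps is $[H\times K,\beta\otimes\gamma]$. Copying, deleting and the coherence isomorphisms are Borel homomorphisms, hence coset maps. The axioms are inherited from Proposition~\ref{prop:rrel}.
\end{proof}

\begin{lem}\label{lem:names}
For a tame total $H$, the assignments $f\mapsto\nm f$ and $\Sigma\mapsto[\Sigma]$ are inverse bijections between coset maps with fibre $H$ and systems with $\sigma$-algebra $\B_H$.
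\end{lem}
\begin{proof}
Let $r$ generate $\B_H$; its level sets are the cosets. The map $b\mapsto r(1,b)$ exhibits $f=[H,\beta]$ as a reparametrization of $[\nm f]$. Given a probability measure $P$ on $\B_H$, use (F3) to choose $s$ with $r(1,s(t))=t$ for $r_*P$-almost all $t$. Then $[H,s_*r_*P]$ has name $(X\times Y,\B_H,P)$.
\end{proof}

\begin{exa}\label{ex:gauss}
A morphism $(A,\psi,B)$ of $\gaussex$ consists of linear maps $X\xrightarrow{A}\R^k\xleftarrow{B}Y$, with $B$ surjective, and a Gaussian $\psi$ on $\R^k$, up to isomorphism of $\R^k$. Send it to $[H,\beta]$, where $H=\{(x,y):Ax=By\}$ and $B_*\beta=\psi$. The name has residual $By-Ax\sim\psi$, as in \cite{SS25}, and determines $(A,\psi,B)$.

The composite with $(A',\chi,B')$ in $\gaussex$ is $(MA,M_*\psi*N_*\chi,NB')$, where $MB=NA'$ is a pushout square. Its fibre is the relational composite of the fibres \cite[Proposition~4.5]{SS25}. Choose $s$ linear with $B's=A'$ in Proposition~\ref{prop:coset}; then $NB'$ takes $(s_*\beta)*\gamma$ to $M_*\psi*N_*\chi$. So the two composites agree. Tensors agree too, and $\gaussex$ is a Markov subcategory of $\coset$ with the same names.
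\end{exa}

\section{Interconnection}\label{sec:interconnection}

\subsection{Nonlinear Systems}

We first treat systems with no algebraic structure. The following proposition applies to any complementary interconnection, including those with feedback.

\begin{prop}\label{prop:mult}
Let $\Sigma_1,\Sigma_2$ be complementary tame systems on $W$, regarded as systems $1\to W$. Then $\Sigma_1\wedge\Sigma_2$ is tame, and $[\Sigma_1\wedge\Sigma_2]=([\Sigma_1]\otimes[\Sigma_2]);\mult_W$.
\end{prop}
\begin{proof}
If $r_i$ is a residual for $\Sigma_i$, then $(r_1,r_2)$ is a residual for $\Sigma_1\wedge\Sigma_2$. Its law agrees with $(r_1)_*P_1\otimes(r_2)_*P_2$ on rectangles, hence everywhere. Its level sets are $r_1^{-1}(t_1)\cap r_2^{-1}(t_2)$. So both sides are given by the same triple.
\end{proof}

\begin{thm}\label{thm:nonlinear}
Let $\Sigma:X\to Y$ and $\Phi:Y\to Z$ be tame open systems. Their weakenings are complementary, and
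\[ [\Sigma\bowtie\Phi]=[\Sigma];\cpy_Y;(\id\otimes[\Phi]). \]
The completed name of this morphism is $\overline{\Sigma\bowtie\Phi}$. Eliminating $Y$ from it gives $D([\Sigma];[\Phi])$.
\end{thm}
\begin{proof}
Complementarity is Lemma~\ref{lem:compl}. Write $R_\omega$ and $S_\eta$ for the relations of $[\Sigma]$ and $[\Phi]$. By the computation in Proposition~\ref{prop:mult}, applied to the weakenings, $[\Sigma\bowtie\Phi]$ is given by $R_\omega\bowtie S_\eta$ on the product probability space. So is the right-hand side. Lemma~\ref{lem:completion} identifies the completed name. Finally, $R_\omega;S_\eta$ meets a set $A\subseteq X\times Z$ exactly if $R_\omega\bowtie S_\eta$ meets the cylinder over $A$. Applying this to $A$ and its complement proves the last claim.
\end{proof}

In Example~\ref{ex:resistor}, the composite $[\Sigma_2];[\Sigma_3]$ is the random line $V=\rho I$, and supplying $I=1$ returns the correct law of $V$. All these lines pass through the origin, so the completed name has only events of probability $0$ or $1$. The information is lost in passing from the morphism to its name.

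\subsection{Composition as Interconnection}

Cosets of a subgroup cannot overlap in this way, and they compose to cosets. This gives our first main result.

\begin{thm}\label{thm:groups}
Let $f:X\to Y$ and $g:Y\to Z$ be coset maps between Borel groups, and let $h=f;\cpy_Y;(\id\otimes g)$.
\begin{enumerate}
\item The weakenings of $\nm f$ and $\nm g$ are complementary.
\item The system $\nm h$ extends $\nm f\bowtie\nm g$, and each of its events differs from an event of $\nm f\bowtie\nm g$ by a null event of $\nm h$. Eliminating $Y$ from $\nm h$ gives $\nm{f;g}$.
\item If the fibres of $f$ and $g$ are tame, in particular if they are closed subgroups of Polish groups, then
\[ \nm f\bowtie\nm g=\nm h\qquad\text{and}\qquad\nm f;\nm g=\nm{f;g}. \]
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:groups}.
\end{proof}

By Example~\ref{ex:gauss}, this contains \cite[Theorem~5.6]{SS25}.

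\begin{exa}\label{ex:classes}
In each of the following classes the fibres are closed, and products and composites stay in the class. With arbitrary noise, each is therefore a Markov category in which (I1)--(I3) hold exactly for all composable pairs.
\begin{enumerate}
\item The spaces $\R^n$ with linear fibres. We call this category $\mathsf{LinEx}$.
\item Countable groups with all subgroups, and compact metrizable groups with closed subgroups.
\item Semialgebraic groups of real matrices, such as $SO(3)$ and $SE(3)$, with semialgebraic subgroups. Composites are semialgebraic by the Tarski--Seidenberg theorem. A semialgebraic subgroup has nonempty interior in its closure, and so is closed.
\item The signal spaces $\R^T$, for countable $T$, with closed linear subspaces. These subspaces are the annihilators $V^\perp$ of subspaces $V$ of the space $\R^{(T)}$ of finitely supported vectors. They are stable under intersection. Since linear functionals extend, the projection of $V^\perp$ to $\R^S$, for $S\subseteq T$, is $(V\cap\R^{(S)})^\perp$.
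\end{enumerate}
\end{exa}

\subsection{The Converse}

We now take the conclusion of the theorem as an axiom.

\begin{defi}\label{def:ic}
An \emph{interconnection category} is a category together with a space for each object, denoted by the same letter, and an open system $\nm f=(X\times Y,\E_f,P_f)$ for each morphism $f:X\to Y$, such that
\begin{enumerate}
\item $\nm{f;g}=\nm f;\nm g$ for all composable $f,g$;
\item the diagonal is an event of $\nm{\id_X}$, of probability one.
\end{enumerate}
\end{defi}

Names need not be tame, and need not determine morphisms. Openness of names already follows from (I1) if inputs can be set to constants, that is, if for each $x\in X$ some morphism $W\to X$ has $W\times\{x\}$ as an event. Complementarity with this event says that every nonempty event of $\nm f$ contains a point $(x,y)$.

\begin{thm}\label{thm:converse}
Let $\CC$ be an interconnection category, and choose a point in each object.
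\begin{enumerate}
\item Each object $X$ has a unique Borel group structure, with the chosen point as unit, for which $\nm{\id_X}$ is the name of the identity coset map.
\item For $f:X\to Y$, every countable subset of $\E_f$ is contained in $\B_H$ for some tame total subgroup $H\le X\times Y$ with $\B_H\subseteq\E_f$.
\item If the groups $X$ and $Y$ are Polish, then $\nm f$ is tame.
\item If $\nm f$ is tame, it is the name of a unique coset map $Ff$, whose fibre is tame. If all names are tame, then $F$ is a functor $\CC\to\coset$.
\end{enumerate}
Conversely, every subcategory of $\coset$ with tame fibres is an interconnection category, and every open system between Borel groups with the property in \textup{(2)} is a name in some interconnection category.
\end{thm}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

In particular, a subcategory of $\coset$ on Polish groups is an interconnection category if and only if all its fibres are closed. The null events in Theorem~\ref{thm:groups}(2) thus cannot be dispensed with in general. For example, such a subcategory cannot contain both the state with fibre $\Z^2\le\R^2$ and the map $(a,b)\mapsto a+\sqrt2\,b$. Nor can it contain the state with fibre all of $\ell^2$ and a bounded operator on $\ell^2$ whose range is not closed.

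\begin{cor}\label{cor:gauss}
Let $\CC$ be a Markov subcategory of $\coset$ with objects $\R^n$ which contains $\gaussex$. Then $\CC$ is an interconnection category if and only if $\CC\subseteq\mathsf{LinEx}$. If it is one and has conditionals, then $\CC=\gaussex$.
\end{cor}
\begin{proof}
One direction is Example~\ref{ex:classes}. Suppose that $\CC$ is an interconnection category, so that its fibres are closed, and let $f=[H,\beta]:\R^m\to\R^n$ lie in $\CC$. Precomposing with the constant $0$ gives a state $f_0$ with fibre $H_0=\{y:(0,y)\in H\}$. In suitable linear coordinates the closed subgroup $H_0$ is $\R^j\times\Z^k\times0$. The state $f_0\otimes f_0$ followed by $(y,y')\mapsto y+\sqrt2\,y'$ has fibre $H_0+\sqrt2H_0$, which is closed only if $k=0$. Now $H$ induces an additive map $\R^m\to\R^n/H_0$ with closed graph. Such a map is linear, so $H$ is a subspace.

Suppose that $\CC$ has conditionals. Let $\ell$ be a linear functional vanishing on $H_0$, so that $f_0;\ell=[0,\ell_*\beta]$. For independent $\xi_1,\xi_2\sim\ell_*\beta$, the law of $(S,T)=(\xi_1+\xi_2,\xi_1-\xi_2)$ is a state of $\CC$ with zero fibre. By the definition of conditionals, it equals its first marginal followed by $\cpy;(\id\otimes[K,\gamma])$ for some $[K,\gamma]$ in $\CC$. Comparing fibres shows that $K$ is the graph of multiplication by some $a\in\R$. Hence $T-aS=(1-a)\xi_1-(1+a)\xi_2$ is independent of $S$.

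The Darmois--Skitovich theorem \cite[Theorem~3.1.1]{KLR73} states that if two linear forms in independent variables are independent, then each variable with nonzero coefficient in both is Gaussian, possibly degenerate. So $\ell_*\beta$ is Gaussian. As $\ell$ was arbitrary, the image of $\beta$ in $\R^n/H_0$ is Gaussian, and $f$ lies in $\gaussex$ by Lemma~\ref{lem:names}.
\end{proof}

\subsection{Ignoring Null Events}

Definition~\ref{def:ic}, like \cite{SS25}, compares $\sigma$-algebras exactly, and the group structure is read off from null events of $\nm{\id}$. One might hope to admit more systems by identifying them whenever they define the same morphism of $\rrel$. Without noise this succeeds, since all total analytic relations compose. In the presence of nondegenerate noise it does not.

For a locally compact Polish group $X$, let $n_X=[\Delta,\lambda_X]$, where $\lambda_X$ is any probability measure with the same null sets as Haar measure. On $\R^n$ we may take the addition of standard Gaussian noise.

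\begin{thm}\label{thm:null}
Let $f:X\to Y$ be a total morphism of $\rrel$ between locally compact Polish groups. Then $n_X;f;n_Y=[\Sigma]$ for some tame open system $\Sigma$ if and only if $f$ is a coset map with closed fibre.
\end{thm}
\begin{proof}
See Appendix~\ref{app:null}.
\end{proof}

Consequently, if a subcategory of $\rrel$ on such groups contains the $n_X$, and all its morphisms are given by tame open systems, then it consists of coset maps with closed fibres.

\section{Related Work and Wider Context}\label{sec:related}

\subsection{Open Systems and Random Sets}

Interconnection and elimination are due to Willems \cite{Wil13}. Their comparison with composition by means of names is due to Stein and Samuelson \cite{SS25}. Their earlier paper \cite{SS23} already observes that the categorical construction only requires noise that can be added and pushed forward, so $\mathsf{LinEx}$ is implicit there. Baggio and Sepulchre \cite{BS17} extend Willems' framework to linear time-invariant processes and characterize complementarity by a rank condition. Their complete fibres are among the subspaces of Example~\ref{ex:classes}(4). Deterministic behaviours over groups were studied by Forney and Trott \cite{FT93}, and invariant $\sigma$-algebras are treated categorically by Moss and Perrone \cite{MP23}. We know of no earlier result like Theorem~\ref{thm:converse}, although its first step is the familiar recovery of a group from a simply transitive action.

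The category $\rrel$ combines known ideas. Intersecting independent random sets is Dempster's rule without normalization \cite{Dem67}; see also the theory of hints \cite{KM95}. Composition with independent explicit noise parameters appears in \cite{Shi21}. Proposition~\ref{prop:mult} identifies Willems' interconnection as a case of Dempster's rule in which no conflict occurs.

We do not treat conditioning on null events. Two independent nondegenerate Gaussian points have almost surely empty intersection in $\rrel$, whereas the Gaussian relations of \cite{SS23,SZPS24} assign them a posterior.

\subsection{Copartial Maps of Kernels}

In \cite[Section~6.2]{SS25} it is proposed to model nonlinear systems by cospans in the category $\stoch$ of measurable spaces and Markov kernels, with right legs given by measurable surjections. Whether the pushouts needed to compose them exist is left open.

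\begin{prop}\label{prop:pushout}
Let $\kappa$ be the kernel from $\{0,1\}$ to $\{1,2,3,4\}$ with $\kappa(0)=\frac12(\delta_1+\delta_2)$ and $\kappa(1)=\frac12(\delta_3+\delta_4)$. The surjection $\{0,1\}\to1$ has no pushout along $\kappa$ in $\stoch$.
\end{prop}
\begin{proof}
Kernels into a two-point space are measurable functions into $[0,1]$, and precomposition acts on them affinely. A pushout $(W,\E)$ would thus give an affine bijection from the measurable functions $W\to[0,1]$ to
\[ \{u\in[0,1]^4:u_1+u_2=u_3+u_4\}. \]
This polytope is an octahedron, with six extreme points. The extreme measurable functions are the indicators of the sets in $\E$. But the cardinality of a finite $\sigma$-algebra is a power of two.
\end{proof}

\begin{thebibliography}{SZPS24}

\bibitem[BS17]{BS17} G.~Baggio and R.~Sepulchre. LTI stochastic processes: a behavioral perspective. arXiv:1704.02154, 2017.

\bibitem[Ban48]{Ban48} S.~Banach. On measures in independent fields. \emph{Studia Math.} 10, 1948.

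\bibitem[Dem67]{Dem67} A.~P. Dempster. Upper and lower probabilities induced by a multivalued mapping. \emph{Ann. Math. Statist.} 38, 1967.

\bibitem[FS19]{FS19} B.~Fong and D.~I. Spivak. Hypergraph categories. \emph{J. Pure Appl. Algebra} 223, 2019.

\bibitem[FT93]{FT93} G.~D. Forney and M.~D. Trott. The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\bibitem[Fri20]{Fri20} T.~Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370, 2020.

\bibitem[KLR73]{KLR73} A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao. \emph{Characterization Problems in Mathematical Statistics}. Wiley, 1973.

\bibitem[Kec95]{Kec95} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[KM95]{KM95} J.~Kohlas and P.-A. Monney. \emph{A Mathematical Theory of Hints}. Springer, 1995.

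\bibitem[Mil77]{Mil77} D.~E. Miller. On the measurability of orbits in Borel actions. \emph{Proc. Amer. Math. Soc.} 63, 1977.

\bibitem[MP23]{MP23} S.~Moss and P.~Perrone. A category-theoretic proof of the ergodic decomposition theorem. \emph{Ergodic Theory Dynam. Systems} 43, 2023.

\bibitem[Shi21]{Shi21} D.~Shiebler. Categorical stochastic processes and likelihood. \emph{Compositionality} 3, 2021. arXiv:2005.04735.

\bibitem[SS23]{SS23} D.~Stein and R.~Samuelson. A category for unifying Gaussian probability and nondeterminism. \emph{CALCO 2023}, LIPIcs 270, article 13. arXiv:2204.14024.

\bibitem[SS25]{SS25} D.~Stein and R.~Samuelson. A categorical treatment of open linear systems. \emph{Log. Methods Comput. Sci.} 21(3:11), 2025. arXiv:2403.03934.

\bibitem[SZPS24]{SZPS24} D.~Stein, F.~Zanasi, R.~Piedeleu and R.~Samuelson. Graphical quadratic algebra. Preprint, 2024.

\bibitem[Wil13]{Wil13} J.~C. Willems. Open stochastic systems. \emph{IEEE Trans. Automat. Control} 58, 2013.

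\end{thebibliography}

\appendix
\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem~\ref{thm:groups}}\label{app:groups}

Part (1) is Lemma~\ref{lem:compl}. Write $f=[H,\beta]$ and $g=[K,\gamma]$, and put
\[ L=H\bowtie K,\qquad C_{b,c}=H(1,b)\bowtie K(1,c). \]
Each $C_{b,c}$ is a nonempty intersection of right cosets of $H\times Z$ and $X\times K$, so it is a right coset of $L$. All right cosets of $L$ arise in this way. The morphism $h$ is given by $(Y\times Z,\beta\otimes\gamma,C)$, and hence has fibre $L$.

For $A\in\B_L$ let
\[ \widetilde A=\{(b,c):C_{b,c}\subseteq A\}=\{(b,c):C_{b,c}\cap A\ne\emptyset\}. \]
This set and its complement are analytic, hence Borel. The map $A\mapsto\widetilde A$ is a $\sigma$-homomorphism, and $\nm h$ assigns to $A$ the probability $(\beta\otimes\gamma)(\widetilde A)$.

\emph{Extension.} Let $\mathcal J$ be the $\sigma$-algebra of $\nm f\bowtie\nm g$. It is generated by the sets $A=E\bowtie F$ with $E\in\B_H$ and $F\in\B_K$. These lie in $\B_L$, and
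\begin{equation}\label{eq:rect}
\widetilde A=\{b:(1,b)\in E\}\times\{c:(1,c)\in F\}.
\end{equation}
So the probability of $A$ in $\nm h$ is the product of those of $E$ and $F$. By the uniqueness in Lemma~\ref{lem:join}, $\nm h$ extends $\nm f\bowtie\nm g$.

\emph{Null events.} Let $H_0=\{y:(1,y)\in H\}$ and $K_0=\{z:(1,z)\in K\}$. Note that $H(1,b)=H(1,b')$ exactly if $H_0b=H_0b'$. For $U\in\B_{H_0}$, the set $E=H\cdot(\{1\}\times U)$ therefore has complement $H\cdot(\{1\}\times U^c)$. Both are analytic, so $E\in\B_H$, and $\{b:(1,b)\in E\}=U$. The same holds for $K$. By \eqref{eq:rect}, the map $A\mapsto\widetilde A$ takes $\mathcal J$ onto $\B_{H_0}\otimes\B_{K_0}$.

Now let $A\in\B_L$, and let $u\in L^2(\beta)\otimes L^2(\gamma)$ be the indicator of $\widetilde A$. Let $Q_1$ and $Q_2$ be the orthogonal projections of $L^2(\beta)$ and $L^2(\gamma)$ onto the $\B_{H_0}$-measurable and $\B_{K_0}$-measurable functions. Each section $u(\cdot,c)$ is fixed by $Q_1$, and each section $u(b,\cdot)$ by $Q_2$. Thus $u$ is fixed by $Q_1\otimes1$ and $1\otimes Q_2$, and lies in the range of $Q_1\otimes Q_2$. It therefore agrees almost surely with a $\B_{H_0}\otimes\B_{K_0}$-measurable function. Hence there is $A'\in\mathcal J$ with $\widetilde{A'}=\widetilde A$ almost surely, which says that $A\mathbin\triangle A'$ is null in $\nm h$.

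\emph{Elimination.} The projection of $L$ to $X\times Z$ is $H;K$. So the cylinder over $A\subseteq X\times Z$ lies in $\B_L$ exactly if $A\in\B_{H;K}$. It is met by $C_{b,c}$ exactly if $A$ is met by $H(1,b);K(1,c)$, so its probability is $\Pr(f;g\text{ meets }A)$. This proves (2).

\emph{Tame fibres.} If $H$ and $K$ are tame, then $\mathcal J$ is countably generated, and by Lemma~\ref{lem:fibre} its atoms are the sets $C_{b,c}$. By (F2) we get $\mathcal J=\B_L$, and (3) follows from (2). \qed

\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

For a countably generated $\sigma$-algebra $\F$, write $w\sim_\F w'$ if $w$ and $w'$ lie in the same atom. Every event of an interconnection lies in the $\sigma$-algebra generated by countably many events of the two systems. The axiom $\nm{f;g}=\nm f;\nm g$ therefore has the following consequence. For every countably generated $\mathcal A\subseteq\E_{f;g}$ there are countably generated $\F\subseteq\E_f$ and $\GG\subseteq\E_g$ such that
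\begin{equation}\label{eq:key}
(x,y)\sim_\F(x',y')\ \text{ and }\ (y,z)\sim_\GG(y',z')\quad\Longrightarrow\quad(x,z)\sim_{\mathcal A}(x',z').
\end{equation}

\emph{Part (1).} Apply \eqref{eq:key} to $f=g=\id_X$ and $\mathcal A=\sigma(\Delta)$. Suppose that $(y,z)\sim_\GG(y,z')$. Taking $x=x'=z$ and $y'=y$ gives $(z,z)\sim_{\mathcal A}(z,z')$, so $z=z'$. Thus the atoms of $\GG$ are single-valued relations. They are nonempty events, hence total, and so they are graphs of functions $X\to X$.

An event of $\E_\id$ which meets such a graph meets it in a total relation, and therefore contains it. By (F2), $\E_\id=\GG$. In particular $\nm{\id_X}$ is tame.

Let $\Gamma$ be the set of functions whose graphs are atoms, written as acting on the right. For all $x,y\in X$ there is exactly one $\gamma\in\Gamma$ with $x\gamma=y$. Since $\Delta$ is an event, an element of $\Gamma$ with a fixed point is the identity. For $\gamma,\gamma'\in\Gamma$, apply \eqref{eq:key} with $\mathcal A=\E_\id$ to the triples $(x,x\gamma,x\gamma\gamma')$. It shows that the graph of $\gamma\gamma'$ lies in one atom, so $\gamma\gamma'\in\Gamma$. Given $\gamma$, fix $x$ and choose $\gamma'$ with $x\gamma\gamma'=x$; then $\gamma\gamma'$ is the identity. Hence $\Gamma$ is a group acting simply transitively on $X$.

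Let $1$ be the chosen point, and transport the group structure to $X$ along $\gamma\mapsto1\gamma$. Then
\[ xy=z\quad\Longleftrightarrow\quad(1,y)\sim_\GG(x,z). \]
Multiplication and inversion have Borel graphs, so they are Borel. The atoms of $\E_\id$ are the sets $\{(x,xb):x\in X\}=\Delta(1,b)$, so $\E_\id=\B_\Delta$ by (F2). The atom $\Delta$ has probability one, which shows that $\nm{\id_X}$ is the name of $[\Delta,\delta_1]$. Any group structure with this property and with unit $1$ satisfies the displayed equivalence, so it is unique.

\emph{Part (2).} Let $\F\subseteq\E_f$ be countably generated. The points $(y,yb)$ and $(y',y'b)$ lie in the same atom of $\nm{\id_Y}$. Applying \eqref{eq:key} to $f=f;\id_Y$ thus gives a countably generated $\F'\subseteq\E_f$ with
\[ (x,y)\sim_{\F'}(x',y')\quad\Longrightarrow\quad(x,yb)\sim_\F(x',y'b)\ \text{ for all }b\in Y. \]
Likewise $(xa,x)$ and $(x'a,x')$ lie in the same atom of $\nm{\id_X}$. Applying \eqref{eq:key} to $f=\id_X;f$ gives a countably generated $\F''\subseteq\E_f$ with
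\[ (x,y)\sim_{\F''}(x',y')\quad\Longrightarrow\quad(xa,y)\sim_{\F'}(x'a,y')\ \text{ for all }a\in X. \]
Put $\F^+=\sigma(\F\cup\F'')$. Then $w\sim_{\F^+}w'$ implies $wv\sim_\F w'v$ for all $v\in X\times Y$.

Define $\F_0=\F$, $\F_{n+1}=\F_n^+$ and $\F_\infty=\sigma(\bigcup_n\F_n)$. The relation $\sim_{\F_\infty}$ is the intersection of the relations $\sim_{\F_n}$, so it is invariant under right translations. Hence the class $H$ of the unit is a subgroup, and the classes are its right cosets. As an atom of $\F_\infty$, the set $H$ is a nonempty event, so it is Borel and total. By (F2), $\B_H=\F_\infty$. Thus $H$ is tame and $\F\subseteq\B_H\subseteq\E_f$.

\emph{Part (3).} Let $\mathcal H$ be the family of tame total subgroups $H$ with $\B_H\subseteq\E_f$. Its members are closed by Lemma~\ref{lem:fibre}. As $X\times Y$ is second countable, there is a sequence $H_n\in\mathcal H$ with $\bigcap_nH_n=\bigcap\mathcal H$. By (2) there is $H\in\mathcal H$ such that $\B_H$ contains all the events $H_n$. Each $H_n$ contains the unit, and hence contains $H$. So $H$ is the least member of $\mathcal H$, and (2) gives $\E_f=\B_H$.

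\emph{Part (4).} If $\nm f$ is tame, then $\E_f=\B_H$ for a tame total $H$ by (2). Lemmas~\ref{lem:fibre} and~\ref{lem:names} give a unique coset map $Ff$ with this name. Suppose that all names are tame. By (1), $F$ preserves identities. By Theorem~\ref{thm:groups}(3),
\[ \nm{Ff;Fg}=\nm{Ff};\nm{Fg}=\nm f;\nm g=\nm{f;g}, \]
and uniqueness gives $Ff;Fg=F(f;g)$.

\emph{The converse statements.} The first is Theorem~\ref{thm:groups}(3). For the second, let $\Sigma:X\to Y$ have the property in (2), and write $\Sigma_H$ for its restriction to $\B_H$. By Lemma~\ref{lem:names} and Theorem~\ref{thm:groups}(3), $\Sigma_H;\nm{\id_Y}=\Sigma_H$. Each event of $\Sigma\bowtie\nm{\id_Y}$ involves only countably many events of $\Sigma$. It is thus an event of some $\Sigma_H\bowtie\nm{\id_Y}$, with the same probability. Hence $\Sigma;\nm{\id_Y}=\Sigma$, and in the same way $\nm{\id_X};\Sigma=\Sigma$. The category with two objects and a single non-identity morphism, named $\Sigma$, is therefore an interconnection category. \qed

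\subsection{Proof of Theorem~\ref{thm:null}}\label{app:null}

If $f$ is a coset map with closed fibre $H$, then so is $n_X;f;n_Y$ by Proposition~\ref{prop:coset}, and Lemma~\ref{lem:names} applies.

For the other direction, write $f=(\Omega,\mu,R)$ and $G=X\times Y$. Let $r:G\to[0,1]$ be a residual of $\Sigma$. The composite $n_X;f;n_Y$ is the random relation $R_\omega\cdot(\xi^{-1},\eta)$, with $\xi\sim\lambda_X$ and $\eta\sim\lambda_Y$. The law of $(\xi^{-1},\eta)$ has the same null sets as Haar measure on $G$. This composite is almost surely an atom of $\Sigma$. By Fubini's theorem there is a conull Borel set $\Omega_0$ such that for each $\omega\in\Omega_0$, the relation $R_\omega$ is total and $R_\omega v$ is an atom for all $v$ in a conull set $S_\omega\subseteq G$.

Let $\omega,\omega'\in\Omega_0$ and $u\in G$. Choose $v\in S_{\omega'}\cap u^{-1}S_\omega$. Then $R_\omega uv$ and $R_{\omega'}v$ are both atoms. Translating back, we find that
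\begin{equation}\label{eq:disjoint}
R_\omega u\ \text{ and }\ R_{\omega'}\ \text{ are equal or disjoint.}
\end{equation}
Fix $\omega_0\in\Omega_0$ and $a\in R_{\omega_0}$, and put $H=R_{\omega_0}a^{-1}$. This set is analytic and total, and contains the unit. For $u\in H$, the translates $Hu$ and $H$ share the point $u$, so $Hu=H$ by \eqref{eq:disjoint}. Hence $H$ is a subgroup. By (F3), choose a Borel map $b$ with $(1,b(\omega))\in R_\omega$ almost surely. By \eqref{eq:disjoint} again, $R_\omega=H(1,b(\omega))$ almost surely. Thus $f=[H,b_*\mu]$.

It remains to see that $H$ is closed. For almost every $v$, the set $Hv=R_{\omega_0}a^{-1}v$ is the level set of $r$ through $v$. For such $v$ we have $r(uv)=r(v)$ exactly if $u\in H$. So $H$ is the stabilizer of $r\in L^\infty(G)$ under left translation. Translation is weak$^*$ continuous on $L^\infty(G)$, and therefore $H$ is closed. \qed

\end{document}
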